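\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\KL}{\mathcal K}
\newcommand{\II}{\mathcal I}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SC}{SC}

\title{Sum rules via zeros of orthogonal polynomials:\\ short proofs for polynomial potentials\\ and the multi-cut regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sum rules compute an entropy of a measure on the line from its Jacobi coefficients. For confining polynomial potentials, Gamboa, Nagel and Rouault obtained a criterion for this entropy to be finite (a gem) and, in the one-cut case, an exact sum rule. They did so by comparing two large deviation principles. We give a short deterministic proof of both results. It starts by summing the effective potential over the zeros of an orthogonal polynomial. We also give a short, independent proof of their large deviation principle for the spectral measure, without any control assumption on the effective potential.
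\end{abstract}

\section{Introduction}

The subject of this note is sum rules for orthogonal polynomials on the real line. A compactly supported probability measure $\mu$ is determined by its Jacobi coefficients, and a sum rule expresses through them an entropy of $\mu$ relative to a reference measure. The model is the theorem of Killip and Simon \cite{KS}, where the reference is the semicircle law
\[
\SC(dx)=\sigma(x)\,dx,\qquad \sigma(x)=\frac1{2\pi}\sqrt{4-x^2},\quad |x|\le 2 .
\]
The two sides of a sum rule are finite together. Simon \cite{Si11} calls an equivalence of this kind a \emph{gem}.

Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY} replaced $\sigma$ by $A\sigma$, with $A$ a nonnegative polynomial. Their proof combines perturbation determinants, a rewriting of the coefficient side as a positive series, Szeg\H{o} asymptotics and the Denisov--Rakhmanov theorem \cite{De}.

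Gamboa, Nagel and Rouault \cite{GNR16} discovered that sum rules are equalities between large deviation rate functions; see also \cite{BSZ}. In \cite{GNR} their reference is the equilibrium measure $\mu_V$ of a potential $V$, which may live on several intervals. Their main results are a gem for polynomial $V$, a sum rule when there is only one interval, and a large deviation principle (LDP) for the spectral measure of a log-gas (Theorems 3.1, 3.3 and 4.3 of the arXiv version). They prove the LDP with an encoding of the outliers, asymptotics of partition functions, projective limits and an abstract theorem on joint LDPs. The gem then needs a second LDP, based on the joint law of the random Jacobi coefficients, and the sum rule also needs the Denisov--Rakhmanov theorem. The same route is followed on the circle in \cite{GNR25}. A multi-cut gem with a different coefficient side is due to Yuditskii \cite{Yu}.

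Here we prove these three theorems without those tools. The first two need no randomness. Write $V(x)=F(x)+2\int\log|x-y|\,d\mu_V(y)+\ell$, where $F\geq 0$ vanishes on the support of $\mu_V$. Summing over the eigenvalues of the truncated Jacobi matrix $T_N$, which are the zeros of the monic orthogonal polynomial $P_N$, gives
\begin{equation}\label{eq:intro}
\tr V(T_N)=\tr F(T_N)+\int\log P_N^2\,d\mu_V+N\ell .
\end{equation}
Up to bounded errors, the first term on the right is the contribution of the outliers and the second, once $P_N$ is normalized, is the entropy. This proves the gem (Section \ref{sec:gem}). In the one-cut case the errors have limits that do not depend on $\mu$, which gives the sum rule (Section \ref{sec:onecut}). For the LDP (Section \ref{sec:ldp}) we use the law of one particle given all the others.

Several ingredients are borrowed. Integrating $\log|P_N|$ against an equilibrium measure and applying Jensen's inequality is a classical way to bound norms of monic polynomials; see \cite{Al} for the case without external field. Semicontinuity of the entropy is used as in \cite{KS,NPVY}. Lemma \ref{lem:approx} is the Carmona, or Bernstein--Szeg\H{o}, approximation \cite{Si07,NPVY}. Lemma \ref{lem:rakh} contains a special case of \cite{De}, and the quadratic forms in its proof are relatives of the Tur\'an determinants of \cite{MNT}. The LDP for a single outlier is known \cite{BoG,Bl}, and gamma variables represent the weights as in \cite{GNR16}. All the lemmas are proved below.

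\section{Notations and definitions}

Convergence of finite measures is weak convergence, and $\mathcal M_1$ is the space of probability measures on $\R$. We write $\nu'$ for the Lebesgue density of the absolutely continuous part of $\nu$, and $\C^+$ for the open upper half-plane.

\subsection{Jacobi matrices and zeros}

Call $\mu\in\mathcal M_1$ \emph{nontrivial} if its support is compact and infinite. Its orthonormal polynomials satisfy
\[
xp_k=a_{k+1}p_{k+1}+b_{k+1}p_k+a_kp_{k-1},\qquad a_k>0,\quad p_{-1}=0 .
\]
Let $T_N$ be the symmetric tridiagonal matrix with diagonal $b_1,\dots,b_N$ and off-diagonal $a_1,\dots,a_{N-1}$. Then $P_N(z)=\det(z-T_N)=a_1\cdots a_N\,p_N(z)$. If $\supp\mu\subset[-K,K]$, then $\|T_N\|\le K$ and $a_N\le K$. We use three textbook facts about the zeros $x_1<\dots<x_N$ of $p_N$ \cite[Chapter III]{Sz}.
\begin{itemize}
\item[(Z1)] Each of the $N+1$ open intervals into which they divide $\R$ meets $\supp\mu$.
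\item[(Z2)] They form the support of the Gauss quadrature measure, which tends to $\mu$.
\item[(Z3)] There are $c_j>0$ with $\sum_j c_j=1$ such that
\[
G_N(z):=\frac{P_{N-1}(z)}{P_N(z)}=\frac{p_{N-1}(z)}{a_Np_N(z)}=e_N^*(z-T_N)^{-1}e_N=\sum_{j=1}^N\frac{c_j}{z-x_j}.
\]
\end{itemize}

\subsection{The random model}

This model is used only in Sections \ref{sec:ldpstate} and \ref{sec:ldp}. Fix $\beta=2\beta'>0$. For large $n$, let $(\lambda_1,\dots,\lambda_n)$ have density proportional to
\[
e^{-\beta'n\sum_kV(\lambda_k)}\prod_{i<j}|\lambda_i-\lambda_j|^\beta ,
\]
and let $(w_1,\dots,w_n)$ be an independent Dirichlet vector with all parameters equal to $\beta'$. The spectral measure is $\mu_n=\sum_kw_k\delta_{\lambda_k}$, and the empirical measure is $\hat\mu_n=\frac1n\sum_k\delta_{\lambda_k}$.

\subsection{Hypotheses on the potential}

The potential $V:\R\to(-\infty,\infty]$ is continuous on a nondegenerate closed interval $D$, possibly unbounded. It is finite in the interior of $D$ and infinite outside $D$. Throughout we assume
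\begin{itemize}
\item[(A1)] $\displaystyle\liminf_{|x|\to\infty}\frac{V(x)}{2\log|x|}>1$.
\end{itemize}
By \cite[Chapter I]{ST}, the energy $\int V\,d\nu-\iint\log|x-y|\,d\nu(x)d\nu(y)$ has a unique minimizer $\mu_V\in\mathcal M_1$. Its support $I$ is compact, its logarithmic potential is continuous, and it is characterized by the existence of a constant $\ell$ such that
\begin{equation}\label{eq:EL}
F(x):=V(x)-2\int\log|x-y|\,d\mu_V(y)-\ell\quad\text{is $\ge0$ on $\R$ and $=0$ on $I$.}
\end{equation}
The function $F$ has compact sublevel sets. Outside $I$ it is the function $\mathcal F_V$ of \cite{GNR}, where the following control assumption is introduced:
\begin{itemize}
\item[(A2)] $F>0$ on $\operatorname{Int}(D)\setminus I$.
\end{itemize}

Let $\mathcal V$ be the set of polynomials of positive even degree with positive leading coefficient. For $V\in\mathcal V$, the set $I$ is a finite union of intervals and $R(z)=\big(V'(z)-2\int\frac{d\mu_V(y)}{z-y}\big)^2$ is a nonzero polynomial \cite{DKM}. Thus $\mu_V$ has density $\rho=\sqrt{|R|}/(2\pi)$ on $I$, and $(F')^2=R$ outside $I$. Our proofs use only the following consequences.
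\begin{itemize}
\item[(P1)] $\rho$ is bounded, and positive almost everywhere on $I$.
\item[(P2)] $\R$ splits into finitely many intervals, say $\kappa$, on each of which $F$ is monotone. Moreover $F$ has finitely many zeros outside $I$.
\end{itemize}

\section{Sum rules}

For $\mu\in\mathcal M_1$, with Lebesgue decomposition $\mu=f\mu_V+\mu_s$ relative to $\mu_V$, put
\[
\KL(\mu_V|\mu)=-\int\log f\,d\mu_V,\qquad S(\mu)=\sum_{\lambda\in\supp\mu}F(\lambda),\qquad \II(\mu)=\KL(\mu_V|\mu)+S(\mu).
\]
The sum is the supremum of its finite partial sums, and only $E(\mu)=\supp\mu\setminus I$ contributes to it. Let $\mathcal S_1(I)$ be the set of compactly supported $\mu\in\mathcal M_1$ for which $E(\mu)$ is at most countable. Under either (P2) or (A2) we have $S=\infty$ outside $\mathcal S_1(I)$, so $\II$ is exactly the spectral side of \cite{GNR}.

Both parts of $\II$ are lower semicontinuous. For $S$, the reason is that if $\nu_k\to\nu$, every point of $\supp\nu$ is a limit of points of $\supp\nu_k$. For $\KL$, it is the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}: for $\alpha\in\mathcal M_1$ and a finite measure $\nu$ whose absolutely continuous part relative to $\alpha$ has density $d\nu/d\alpha$,
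\begin{equation}\label{eq:DV}
\int\log\frac{d\nu}{d\alpha}\,d\alpha=\inf_{g\in C_b(\R)}\Big\{\log\int e^g\,d\nu-\int g\,d\alpha\Big\}.
\end{equation}

For nontrivial $\mu$ the coefficient side is
\[
\UU_N(\mu)=\tr V(T_N)-\tr V(T_N^V)-2\sum_{k=1}^{N-1}\log(a_k/a_k^V),
\]
where the superscript $V$ refers to the measure $\mu_V$.

\subsection{The gem}

\begin{thm}\label{thm:gem}
Let $V\in\mathcal V$ and let $\mu$ be nontrivial, with support in $[-K,K]$. There is a constant $C=C(K,V)$ such that
\begin{equation}\label{eq:gem}
\II(\mu)-C\le\liminf_{N\to\infty}\UU_N(\mu)\le\sup_{N\ge1}\UU_N(\mu)\le\II(\mu)+C .
\end{equation}
In particular, $\sup_N\UU_N(\mu)<\infty$ if and only if
\[
\mu\in\mathcal S_1(I),\qquad\sum_{\lambda\in E(\mu)}F(\lambda)<\infty\qquad\text{and}\qquad\int\log f\,d\mu_V>-\infty .
\]
\end{thm}

\subsection{The sum rule in the one-cut case}

\begin{thm}\label{thm:sum}
Let $V\in\mathcal V$ be such that $I$ is an interval, and let $\mu$ be nontrivial. Assume (A2), or only that no zero of $F$ outside $I$ is an accumulation point of $\supp\mu$. Then
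\[
\lim_{N\to\infty}\UU_N(\mu)=\KL(\mu_V|\mu)+\sum_{\lambda\in E(\mu)}F(\lambda)\ \in[0,\infty].
\]
In particular the limit is $+\infty$ when $\mu\notin\mathcal S_1(I)$.
\end{thm}

In \cite{GNR}, (A2) is not repeated in the statement of the sum rule, but it is a hypothesis of the LDP from which the sum rule is deduced. Some such hypothesis is necessary: the Appendix shows that without it the limit may fail to exist. The case $V(x)=x^2/2$ is the Killip--Simon sum rule.

\section{Large deviation results}\label{sec:ldpstate}

We refer to \cite{DZ} for the terminology. The only result on log-gases that we quote is the classical concentration of the empirical measure, which is also an input of \cite{GNR}. If $d$ is the Prokhorov distance, then for every $\delta>0$
\begin{equation}\label{eq:BAG}
\limsup_{n\to\infty}n^{-2}\log\PP\big(d(\hat\mu_n,\mu_V)\ge\delta\big)<0 .
\end{equation}
This follows from the Ben Arous--Guionnet LDP at speed $n^2$; see \cite{BAG}, \cite[Theorem 2.6.1]{AGZ} and, for potentials on closed subsets, \cite{BLW}.

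\begin{thm}\label{thm:ldp}
Under (A1), the spectral measures $\mu_n$ satisfy the LDP in $\mathcal M_1$ with speed $\beta'n$ and good rate function $\II$.
\end{thm}

This contains \cite[Theorem 4.3]{GNR}. Neither (A2) nor any condition on the shape of $I$ is needed. For $V\in\mathcal V$, Theorem \ref{thm:gem} expresses the rate through the Jacobi coefficients up to a bounded error, and Theorem \ref{thm:sum} does so exactly in the one-cut case. The finer estimate of the multi-cut error in \cite[Theorem 4.4]{GNR}, which is a step towards the sum rule there, is neither used nor reproved here.

\section{Proof of the gem}\label{sec:gem}

We begin with the approximation of $\mu$. The gem uses only the constant function $M=i$.

\begin{lem}\label{lem:approx}
Let $\mu$ be nontrivial, and let $M:\C^+\to\C^+$ be analytic, bounded and continuous up to $\R$. There are probability measures $\nu_N\to\mu$ such that
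\begin{equation}\label{eq:approx}
\nu_N'=\frac{\im M}{\pi\,|a_Np_N+Mp_{N-1}|^2}=\frac{\im M}{\pi\,(a_Np_N)^2\,|1+MG_N|^2}
\end{equation}
almost everywhere on $\{x\in\R:\im M(x)>0\}$.
\end{lem}

\begin{proof}
For $z\in\C^+$ put $B=T_N-M(z)e_Ne_N^*$ and $u=(B-z)^{-1}e_1$. Taking imaginary parts in $\bar u_1=u^*(B-z)u$ gives
\[
\im u_1=\im z\,\|u\|^2+\im M\,|u_N|^2>0 .
\]
Also $u_1\sim-1/z$ at infinity. Hence $u_1(z)=\int\frac{d\nu_N(x)}{x-z}$ for some $\nu_N\in\mathcal M_1$, and $\pi\nu_N'(x)=\im u_1(x+i0)$ almost everywhere. Since $\det(z-B)=P_N+MP_{N-1}$, Cramer's rule gives $|u_N|=1/|a_Np_N+Mp_{N-1}|$, and \eqref{eq:approx} follows. For large $|z|$ the series $u_1=-\sum_{k\geq 0}z^{-k-1}e_1^*B^ke_1$ converges uniformly in $N$, and $e_1^*B^ke_1=\int x^k\,d\mu$ for $k<N$. So the Stieltjes transform of $\nu_N$ tends to that of $\mu$ on an open set, and $\nu_N\to\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gem}]
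Let $W_N(\mu)=\tr V(T_N)-2\sum_{k=1}^{N-1}\log a_k-N\ell$, so that $\UU_N(\mu)=W_N(\mu)-W_N(\mu_V)$. Summing \eqref{eq:EL} over the zeros of $p_N$ gives \eqref{eq:intro}, that is,
\begin{equation}\label{eq:key}
W_N(\mu)=S_N+L_N,\qquad S_N=\sum_{j=1}^NF(x_j),\qquad L_N=\int\log\big(a_N^2p_N^2\big)\,d\mu_V .
\end{equation}
We compare $S_N$ with $S(\mu)$, and $L_N$ with $\KL(\mu_V|\mu)$.

\emph{The outliers.} By (Z1), an interval containing $k$ zeros contains at least $k-1$ points of $\supp\mu$. By (P2), the set $\{F>t\}$ consists of at most $\kappa$ intervals. Hence
\begin{equation}\label{eq:count}
\#\{j:F(x_j)>t\}\le\#\{\lambda\in\supp\mu:F(\lambda)>t\}+\kappa .
\end{equation}
Integrating over $0<t<\max_{[-K,K]}F$ gives the first inequality below. The second is (Z2) together with the lower semicontinuity of $S$:
\begin{equation}\label{eq:S}
S_N\le S(\mu)+\kappa\max_{[-K,K]}F,\qquad\liminf_{N\to\infty}S_N\ge S(\mu).
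\end{equation}

\emph{Upper bound for $L_N$.} By Jensen's inequality,
\[
\int\log(p_N^2f)\,d\mu_V\le\log\int p_N^2f\,d\mu_V\le\log\int p_N^2\,d\mu=0 .
\]
Since $a_N\le K$, we get $L_N\le\KL(\mu_V|\mu)+2\log K$.

\emph{Lower bound for $L_N$.} By (Z3), for $t>0$ the set $\{G_N>t\}$ is a disjoint union of intervals $(x_j,y_j)$, where the $y_j$ are the roots of $P_N-P_{N-1}/t$. Its length is $\sum y_j-\sum x_j=1/t$ (Boole's identity). Likewise $\{G_N<-t\}$ has length $1/t$. Therefore
\[
\int_\R\log(1+G_N^2)\,dx=\int_0^\infty\frac{2t}{1+t^2}\cdot\frac2t\,dt=2\pi .
\]
Take $M=i$ in Lemma \ref{lem:approx}. Then
\[
\KL(\mu_V|\nu_N)=\int\log\frac{\rho}{\nu_N'}\,d\mu_V\le L_N+\log(\pi\|\rho\|_\infty)+2\pi\|\rho\|_\infty .
\]
As $\nu_N\to\mu$, lower semicontinuity gives $\liminf L_N\ge\KL(\mu_V|\mu)-C$.

Adding these bounds proves \eqref{eq:gem} with $W_N$ in place of $\UU_N$. Applied to $\mu_V$, for which $\II=0$, this shows that $W_N(\mu_V)$ is bounded. The theorem follows.
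\end{proof}

\section{Proof of the one-cut sum rule}\label{sec:onecut}

If $\II(\mu)=\infty$, Theorem \ref{thm:sum} follows from \eqref{eq:gem}. So let $\II(\mu)<\infty$. Both sides are invariant under affine changes of variable, and we take $I=[-2,2]$. Then $\log\mu'\in L^1(\mu_V)$. Moreover $E(\mu)$ can accumulate only at $\pm2$, because accumulation at a point where $F>0$ would give $S(\mu)=\infty$. We compute the limits of the two terms of \eqref{eq:key}.

\subsection{The outliers}\label{sec:outl}

Let $y>2$. The support of $\mu$ has finitely many points in $(y,\infty)$. By (Z1), $p_N$ has at most that many zeros there, and by (Z2) each of these points is a limit of zeros. So the zeros in $(y,\infty)$ converge to these points, one zero to each. The same holds in $(-\infty,-y)$. For $\varepsilon>0$ the function $(F-\varepsilon)_+$ vanishes near $I$, and hence
\[
\sum_j(F(x_j)-\varepsilon)_+\longrightarrow\sum_{\lambda\in\supp\mu}(F(\lambda)-\varepsilon)_+ .
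\]
Adding the integral of \eqref{eq:count} over $0<t<\varepsilon$ gives $\limsup S_N\le S(\mu)+\kappa\varepsilon$. With \eqref{eq:S}, we conclude that $S_N\to S(\mu)$.

\subsection{The entropy}

Let $m(z)=\int\frac{\SC(dx)}{x-z}=\frac12\big(-z+\sqrt{z^2-4}\big)$. Its boundary value on $I$ is $-x/2+i\pi\sigma(x)$.

\begin{lem}\label{lem:rakh}
We have $a_N\to1$ and $b_N\to0$. For $M=m$, the measures of Lemma \ref{lem:approx} satisfy $\int\log\nu_N'\,d\mu_V\to\int\log\mu'\,d\mu_V$.
\end{lem}

\begin{proof}
Fix $s\in\R$ and $t>0$, and apply Lemma \ref{lem:approx} with $M=s+tm$. On $I$, the function $|a_Np_N+Mp_{N-1}|^2$ agrees with the polynomial
\[
Q_N=\big(a_Np_N+(s-tx/2)p_{N-1}\big)^2+t^2(1-x^2/4)\,p_{N-1}^2 .
\]
Let $\tau_N$ be the restriction of the measure $Q_N\mu$ to $I$. By \eqref{eq:approx},
\begin{equation}\label{eq:product}
\log\nu_N'+\log\tau_N'=\log\mu'+\log(t\sigma)\qquad\text{almost everywhere on }I .
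\end{equation}

We first bound the mass of $\tau_N$. Outside $I$ we have $Q_N\ge-t^2(x^2/4-1)p_{N-1}^2$, and $\int_{\R\setminus I}(x^2/4-1)p_{N-1}^2\,d\mu\to0$. Indeed, the region $x^2/4-1\le\varepsilon$ contributes at most $\varepsilon$. The rest of the support consists of finitely many atoms, at which $p_N\to0$ by Bessel's inequality. Since $\int xp_Np_{N-1}\,d\mu=a_N$ and $\int xp_{N-1}^2\,d\mu=b_N$, we obtain
\begin{equation}\label{eq:mass}
\tau_N(I)\le\int Q_N\,d\mu+o(1)=(1-t)a_N^2+s^2-stb_N+t^2+o(1).
\end{equation}

Let $(a,b)$ be a limit point of $(a_N,b_N)$, and pass to a further subsequence along which $\tau_N\to\tau$. For any Borel set $B\subset I$, the map $\nu\mapsto\int_B\log\nu'\,d\mu_V$ is upper semicontinuous, by \eqref{eq:DV} with $\alpha=\mu_V(\,\cdot\,|B)$. Integrating \eqref{eq:product} over $B$ and passing to the limit, we get
\[
\int_B\log\mu'\,d\mu_V+\int_B\log\tau'\,d\mu_V\ge\int_B\log\mu'\,d\mu_V+\int_B\log(t\sigma)\,d\mu_V .
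\]
The first terms are finite and cancel. As $B$ is arbitrary, (P1) gives $\tau\ge t\SC$. Comparing masses with \eqref{eq:mass},
\[
t\le(1-t)a^2+s^2-stb+t^2\qquad\text{for all }s\in\R,\ t>0 .
\]
For $s=0$ this reads $(1-t)(a^2-t)\ge0$, which forces $a=1$. For $t=1$ it reads $s(s-b)\ge0$, which forces $b=0$.

Finally take $(s,t)=(0,1)$. Every limit point of $\tau_N$ dominates $\SC$ and has mass at most $1$, so $\tau_N\to\SC$. Hence
\[
\limsup\int\log\nu_N'\,d\mu_V\le\int\log\mu'\,d\mu_V,\qquad\limsup\int\log\tau_N'\,d\mu_V\le\int\log\sigma\,d\mu_V .
\]
By \eqref{eq:product}, the sum of the two sequences always equals the sum of the two bounds. So each sequence converges to its bound.
\end{proof}

With $M=m$, formula \eqref{eq:approx} gives
\begin{equation}\label{eq:L}
L_N=\int\log\sigma\,d\mu_V-\int\log\nu_N'\,d\mu_V-2\int\log|1+mG_N|\,d\mu_V ,
\end{equation}
and only the last term remains. Reverse the order of the rows and columns of $T_N$ and extend it by zeros. By Lemma \ref{lem:rakh}, the result tends strongly to the Jacobi matrix of $\SC$. So (Z3) gives $G_N\to-m$ on $\C^+$. Both $1/G_N$ and $1/G_N+m$ map $\C^+$ to $\C^+$. Hence
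\[
h_N=\log(1/G_N+m)-\log(1/G_N)
\]
is an analytic logarithm of $1+mG_N$ with $|\im h_N|<\pi$, and it converges pointwise to a logarithm of $1-m^2$.

Transfer $h_N$ to the unit disc by the Cayley transform. Parseval's identity gives $\|h_N-h_N(i)\|_{H^2}\le\sqrt2\,\pi$, and a bounded sequence in $H^2$ that converges pointwise converges weakly. Thus the boundary values of $h_N$ converge weakly in $L^2(dx/(1+x^2))$. Testing against the bounded function $(1+x^2)\rho$ and taking real parts,
\begin{equation}\label{eq:H2}
\int\log|1+mG_N|\,d\mu_V\longrightarrow\int\log|1-m^2|\,d\mu_V .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:sum}]
By \eqref{eq:key}, Section \ref{sec:outl}, Lemma \ref{lem:rakh}, \eqref{eq:L} and \eqref{eq:H2},
\begin{equation}\label{eq:Wlim}
W_N(\mu)\longrightarrow S(\mu)-\int\log\mu'\,d\mu_V+c_V ,
\end{equation}
where $c_V$ is finite and does not depend on $\mu$. Subtracting the same relation for $\mu_V$ gives $\UU_N(\mu)\to S(\mu)+\int\log(\rho/\mu')\,d\mu_V=\II(\mu)$.
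\end{proof}

\section{Proof of the spectral LDP}\label{sec:ldp}

This section is independent of the previous two, and only (A1) is assumed. By \eqref{eq:BAG} we can choose $\delta_n\to0$ so slowly that the event $\Omega_n=\{d(\hat\mu_n,\mu_V)\le\delta_n\}$ satisfies
\begin{equation}\label{eq:typical}
n^{-1}\log\PP(\Omega_n^c)\to-\infty .
\end{equation}
An asymptotic bound that holds along every deterministic sequence of configurations with $\hat\mu_n\to\mu_V$ holds uniformly on $\Omega_n$.

\subsection{Finitely many particles}

\begin{lem}\label{lem:particles}
For closed sets $A_1,\dots,A_q$ and open sets $O_1,\dots,O_q$ in $\R$,
\begin{align*}
\limsup_{n\to\infty}\frac1{\beta'n}\log\PP(\lambda_i\in A_i\text{ for all }i\le q)&\le-\sum_i\inf_{A_i}F,\\
\liminf_{n\to\infty}\frac1{\beta'n}\log\PP(\lambda_i\in O_i\text{ for all }i\le q)&\ge-\sum_i\inf_{O_i}F .
\end{align*}
\end{lem}

\begin{proof}
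Let $\varphi(x,y)=\log\frac{|x-y|}{1+|y|}$. Then $F=V-2\int\varphi(\cdot,y)\,d\mu_V(y)-\ell'$ for a constant $\ell'$. Given $\lambda_2,\dots,\lambda_n$, the law $\pi_n$ of $\lambda_1$ has density proportional to $e^{-\beta'nF_n}$, where
\[
F_n(x)=V(x)-\frac2n\sum_{k=2}^n\varphi(x,\lambda_k)-\ell' .
\]
Fix a sequence of configurations with $\hat\mu_n\to\mu_V$, a closed set $A$ and an open set $O$.

Since $\varphi(x,y)\le\log(1+|x|)$, (A1) gives $F_n(x)\ge\eta\log(1+|x|)-C$ with constants $\eta,C>0$. Since $\varphi$ is also upper semicontinuous, $x_n\to x$ implies $\liminf F_n(x_n)\ge F(x)$. These two facts give $\liminf_n\inf_AF_n\ge\inf_AF$. Moreover, for large $n$,
\begin{equation}\label{eq:lapup}
\int_Ae^{-\beta'nF_n}\,dx\le e^{-(\beta'n-2/\eta)\inf_AF_n}\int_\R e^{-2F_n/\eta}\,dx ,
\end{equation}
and the last integral is bounded in $n$.

Let $J\subset O\cap\operatorname{Int}(D)$ be a compact interval. The function $y\mapsto\int_J\varphi(x,y)\,dx$ is bounded and continuous, so $\int_JF_n\to\int_JF$. By Jensen's inequality,
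\begin{equation}\label{eq:laplow}
\int_Oe^{-\beta'nF_n}\,dx\ge|J|\exp\Big(-\frac{\beta'n}{|J|}\int_JF\,dx+o(n)\Big).
\end{equation}
As $F$ is continuous on $D$, the infimum over $J$ of these averages of $F$ is $\inf_OF$.

Taking $A=O=\R$ shows that the normalizing constant of $\pi_n$ is $e^{o(n)}$. Let $\theta<\inf_AF$ and $\theta'>\inf_OF$. By \eqref{eq:lapup} and \eqref{eq:laplow}, for large $n$ we have $\pi_n(A)\le e^{-\beta'n\theta}$ and $\pi_n(O)\ge e^{-\beta'n\theta'}$ on $\Omega_n$. So for any event $B$ determined by $\lambda_2,\dots,\lambda_n$,
\[
\PP(\lambda_1\in A,B)\le e^{-\beta'n\theta}\PP(B)+\PP(\Omega_n^c),\qquad
\PP(\lambda_1\in O,B)\ge e^{-\beta'n\theta'}\big(\PP(B)-\PP(\Omega_n^c)\big).
\]
The lemma follows from \eqref{eq:typical}, exchangeability and induction on $q$.
\end{proof}

The function $\II$ is lower semicontinuous, and $\II(\mu)\le L$ confines $\supp\mu$ to the compact set $\{F\le L\}$. So $\II$ is a good rate function. Since $\PP(\supp\mu_n\not\subset[-K,K])\le n\PP(|\lambda_1|\ge K)$, Lemma \ref{lem:particles} shows that $(\mu_n)$ is exponentially tight. It therefore suffices to prove the two bounds for neighborhoods of a fixed $\mu\in\mathcal M_1$ \cite[Lemma 1.2.18 and Theorem 4.1.11]{DZ}.

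\subsection{The upper bound}

Choose $g\in C_b(\R)$, a number $c>\int e^g\,d\mu$, and disjoint closed intervals $A_1,\dots,A_q$ centered at points of $\supp\mu$. The set
\[
\mathcal O=\Big\{\nu\in\mathcal M_1:\int e^g\,d\nu<c,\ \ \nu(\operatorname{Int}A_i)>0\text{ for all }i\le q\Big\}
\]
is an open neighborhood of $\mu$. For positive numbers $v_k$ we have the classical Dirichlet identity
\[
\mathbb E\Big[\Big(\sum_kw_kv_k\Big)^{-\beta'n}\Big]=\prod_kv_k^{-\beta'} .
\]
To see it, integrate $\prod_kt_k^{\beta'-1}e^{-v_kt_k}$ over $(0,\infty)^n$ in the coordinates $t=rw$, with $r>0$ and $w$ in the simplex. With $v_k=e^{g(\lambda_k)}$, Markov's inequality gives
\[
\PP\Big(\int e^g\,d\mu_n<c\ \Big|\ \lambda\Big)\le\exp\Big(\beta'n\Big(\log c-\int g\,d\hat\mu_n\Big)\Big).
\]
The probability that every $A_i$ contains a particle is at most $n^q\,\PP(\lambda_i\in A_i\text{ for all }i\le q)$. By Lemma \ref{lem:particles} and \eqref{eq:typical},
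\[
\limsup_{n\to\infty}\frac1{\beta'n}\log\PP(\mu_n\in\mathcal O)\le\log c-\int g\,d\mu_V-\sum_i\inf_{A_i}F .
\]
By \eqref{eq:DV} and the lower semicontinuity of $F$, the infimum of the right side over all our choices is $-\II(\mu)$.

\subsection{The lower bound}

Let $\II(\mu)<\infty$, let $\mathcal O$ be an open neighborhood of $\mu=f\mu_V+\mu_s$, and let $\varepsilon>0$. There is a probability measure
\[
\nu=h\mu_V+\sum_{i=1}^qc_i\delta_{y_i}\in\mathcal O\qquad\text{with}\qquad-\int\log h\,d\mu_V\le\KL(\mu_V|\mu)+\varepsilon ,
\]
where $\log h\in C_b(\R)$, $c_i>0$, and the $y_i$ are distinct points of $\supp\mu$. To get it, take a small $\eta>0$ and approximate $f+\eta$ in $L^1(\mu_V)$ by a bounded continuous function $\ge\eta$, noting that $\log$ is Lipschitz on $[\eta,\infty)$. Then approximate $\mu_s$ by finitely many atoms in its support, and normalize.

Write $w_k=\omega_k/\sum_j\omega_j$, where the $\omega_k$ are independent of each other and of $\lambda$, with density proportional to $t^{\beta'-1}e^{-\beta't}$. They have mean $1$. By continuity of normalization, there are $\delta>0$ and a neighborhood $\mathcal O'$ of the finite measure $h\mu_V$ such that $\mu_n\in\mathcal O$ whenever
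\[
\text{(a) }\max_{i\le q}|\lambda_i-y_i|<\delta,\qquad\text{(b) }\max_{i\le q}\Big|\frac{\omega_i}n-c_i\Big|<\delta,\qquad\text{(c) }\frac1n\sum_{k>q}\omega_k\delta_{\lambda_k}\in\mathcal O' .
\]
By Lemma \ref{lem:particles} and \eqref{eq:typical}, (a) and $\Omega_n$ hold together with probability at least $e^{-\beta'nS(\mu)+o(n)}$. Given $\lambda$, the events (b) and (c) are independent. Requiring $\omega_i\in[nc_i,nc_i+1]$ shows that (b) has probability at least $e^{-\beta'n\sum_ic_i+o(n)}$.

For (c), fix configurations with $\hat\mu_n\to\mu_V$, and let $\mathbb Q$ be the law obtained by multiplying each $\omega_k$, $k>q$, by $h(\lambda_k)$. By Chebyshev's inequality, the $\mathbb Q$-probability of (c) tends to $1$, and
\[
\frac1{\beta'n}\log\frac{d\mathbb Q}{d\PP}=\frac1n\sum_{k>q}\Big(\omega_k-\frac{\omega_k}{h(\lambda_k)}-\log h(\lambda_k)\Big)\longrightarrow H:=\int(h-1-\log h)\,d\mu_V
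\]
in $\mathbb Q$-probability. So on $\Omega_n$ the conditional probability of (c) is at least $e^{-\beta'nH+o(n)}$. As $\nu$ has mass $1$, we have $H+\sum_ic_i=-\int\log h\,d\mu_V$. Multiplying the three bounds,
\[
\liminf_{n\to\infty}\frac1{\beta'n}\log\PP(\mu_n\in\mathcal O)\ge-\II(\mu)-\varepsilon .
\]
This proves Theorem \ref{thm:ldp}.\qed

\appendix
\section{Appendix: the hypothesis of Theorem \ref{thm:sum} cannot be dropped}

Nothing above depends on this appendix. We construct a one-cut quartic $V$ and a measure $\mu$ with $\II(\mu)<\infty$ for which $\UU_N(\mu)$ has no limit.

Let $A(x)=c(x-y)(x-3)$. Choose $y\in(2,3)$ so that $\int_2^3A(x)\sqrt{x^2-4}\,dx=0$, and $c>0$ so that $\int A\,d\SC=1$. Define $V$ by $V'(z)=zA(z)-2\int\frac{A(z)-A(x)}{z-x}\SC(dx)$. Then
\[
V'(z)-2\int\frac{A(x)}{z-x}\SC(dx)=A(z)\sqrt{z^2-4},
\]
so the measure $A\cdot\SC$ satisfies \eqref{eq:EL}. Thus $\mu_V=A\cdot\SC$, $I=[-2,2]$ and $F(3)=0$.

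Put $\Delta_N=W_{N+1}-W_N$. For large $N$, the quantity $\Delta_N+\log a_N^2$ is a fixed polynomial in the $a_{N+j}^2$ and $b_{N+j}$ with $|j|\le4$. By \eqref{eq:Wlim}, $\Delta_N(\mu_V)\to0$. Jacobi coefficients do not depend on the total mass, so we normalize only at the end.

Let $\nu$ be $\mu_V$ plus finitely many atoms, and let $x=\xi+1/\xi\notin\supp\nu$, with $\xi>1$. Section \ref{sec:onecut} applies to $\nu$. It shows that $a_N\to1$, $b_N\to0$, $G_N\to-m$, and that the zeros stay away from $x$. Hence $p_{N+1}(x)/p_N(x)\to\xi$.

We use the classical formulas for adding an atom. Put $t_k=1+\gamma\sum_{j<k}p_j(x)^2$. The monic orthogonal polynomials of $\nu+\gamma\delta_x$ are
\[
P_k-\gamma t_k^{-1}P_k(x)\sum_{j<k}p_j(x)\,p_j ,
\]
as one checks by integrating against $p_0,\dots,p_{k-1}$. Their squared norms are $\|P_k\|^2t_{k+1}/t_k$. So the atom multiplies $a_k^2$ by $t_{k+1}t_{k-1}/t_k^2$, and it adds $\gamma a_kp_k(x)p_{k-1}(x)/t_k$ to $b_1+\dots+b_k$.

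Fix $s>0$ and choose $\gamma=\gamma_N$ so that $t_N=1+s$. Then $\gamma_N\to0$ and $t_{N+j}\to1+s\xi^{2j}$. Since $\gamma p_k(x)^2=t_{k+1}-t_k$, we get
\[
\Delta_N(\nu+\gamma_N\delta_x)\longrightarrow\Phi(s,\xi)=r(s,\xi)-\log\frac{(1+s\xi^2)(1+s\xi^{-2})}{(1+s)^2},
\]
where $r$ is rational, continuous for $s>0$ and $\xi>1$, and independent of $\nu$. The logarithm is not a rational function of $s$. So there are $s,\delta>0$ such that $|\Phi(s,\xi)|>\delta$ for all $x$ in a neighborhood of $3$.

Take distinct points $y_j\to3$ in this neighborhood with $\sum_jF(y_j)<\infty$. Starting from $\mu_V$, add atoms at $y_1,y_2,\dots$ in turn. At step $j$ choose $N_j>N_{j-1}$ so large that the new mass is below $2^{-j}$, that $|\Delta_{N_j}|>\delta$, and that the earlier strict inequalities $|\Delta_{N_i}|>\delta$ persist. The normalized limit $\mu$ satisfies $\II(\mu)<\infty$ and $|\Delta_{N_j}(\mu)|\ge\delta$ for all $j$. Hence $\UU_{N+1}(\mu)-\UU_N(\mu)$ does not tend to $0$.

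\end{document}
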